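\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\logit}{logit}

\title{A Chain of Border Constraints for Multi-Unit Auctions\\ and a Nearly Linear Time Feasibility Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reduced forms of auctions that sell $k$ identical units to $n$ independent, asymmetric bidders, each of whom wants one unit. For $k=1$, Cai, Daskalakis and Weinberg showed that linearly many Border constraints decide feasibility, and that these can be checked in nearly linear time. We extend both conclusions to every $k$. The constraints that matter are the solutions of an explicit fixed-point equation, and we prove that they are always nested. We then give a deterministic algorithm that finds a most violated constraint in $N\cdot\poly(\log N,b)$ operations, where $N$ is the total number of types and $b$ is the bit complexity of the input numbers. The previous test for general $k$ was submodular function minimization.

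The single-unit test ranks types by a score that each bidder can compute from her own data. We show that such a score exists only for $k=1$ and $k=n-1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller has $k$ identical units and faces $n>k$ bidders, each of whom can receive at most one unit. Bidder $i$ draws her type $t_i$ independently from a finite set $\cT_i$, and type $\tau$ has probability $f(\tau)>0$. We regard the sets $\cT_i$ as disjoint, and write $\cT$ for their union and $N=|\cT|$. An ex-post allocation rule is an object of exponential size, so one prefers to optimize over its \emph{reduced form} $\pi:\cT\to[0,1]$. Here $\pi(\tau)$ is the probability that the bidder who owns $\tau$ is served when she has that type.

To do so, one must be able to recognize the \emph{feasible} reduced forms, those induced by some allocation rule. Border's theorem~\cite{Bor91,Bor07}, in the multi-unit form of Alaei et al.~\cite{AFHHM12} and Che, Kim and Mierendorff~\cite{CKM13}, says that $\pi$ is feasible if and only if
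\begin{equation}\label{eq:border}
\forall S\subseteq\cT:\qquad h(S):=\sum_{\tau\in S}f(\tau)\pi(\tau)-\E\Big[\min\big\{k,\,|\{i:t_i\in S\}|\big\}\Big]\le0 .
\end{equation}
We call $h(S)$ the \emph{violation} of $S$. Even after each bidder's types are sorted by $\pi$, exponentially many constraints remain. For $k=1$, the main theorem of Cai, Daskalakis and Weinberg~\cite{CDW17} reduces them to at most $N$ nested constraints, which can be checked in time $O(N\log N)$. Our first result gives a family of the same size for every $k$.

\begin{theorem}\label{thm:chain}
For $S\subseteq\cT$, let $m_i(S)$ be the probability that fewer than $k$ bidders other than $i$ have their types in $S$. Call $S$ \emph{critical} if
\[
S\cap\cT_i=\{\tau\in\cT_i:\ \pi(\tau)>m_i(S)\}\qquad\text{for every bidder } i .
\]
The critical sets are totally ordered by inclusion, so at most $N$ of them are non-empty. A reduced form is feasible if and only if $h(S)\le 0$ for every critical set $S$.
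\end{theorem}

In words, a set is critical when it consists of exactly those types that are promised more than the probability that the set's other members leave a unit for them. The content of the theorem is that critical sets never cross. For $k=1$ they are threshold sets of the shaded reduced form of~\cite{CDW17}, so we recover the characterization given there.

That shading is \emph{local}: it gives each type a score that depends only on $n$, $k$, and the identity, distribution and interim rule of its own bidder. Call a local score \emph{valid} if every infeasible reduced form violates~\eqref{eq:border} at a set consisting of all types whose score is above (or at least) some threshold. The most literal extension of~\cite{CDW17} would be a valid local score for every $k$. This is impossible.

\begin{proposition}\label{prop:local}
Let $1\le k\le n-1$. A valid local score exists if and only if $k\in\{1,n-1\}$.
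\end{proposition}

So the right order of two bidders' types depends on the other bidders, and sorting local scores cannot find it. Our second main result shows that nearly linear time is nevertheless enough.

\begin{theorem}\label{thm:alg}
Suppose that all $f(\tau)$ and $\pi(\tau)$ are ratios of $b$-bit integers. For every $k$, a deterministic algorithm finds a set that maximizes $h$ in $N\cdot\poly(\log N,b)$ operations, where the polynomial does not depend on $k$ or $n$. In particular, it decides feasibility exactly, and if $\pi$ is infeasible it returns a hyperplane separating $\pi$ from all feasible reduced forms.
\end{theorem}

As in~\cite{CDW17}, we count operations on numbers rather than on bits. Section~\ref{sec:prelim} specifies the model.

\subsection{Multi-Dimensional Mechanism Design}

In~\cite{CDW17}, the single-item test serves as the separation oracle of a linear program for revenue-optimal auctions with additive bidders. Theorem~\ref{thm:alg} gives a nearly linear time oracle when each item is available in any number of copies and a bidder may take one copy of each; see Section~\ref{sec:multi}.

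\subsection{Related Work}

\paragraph{Reduced Forms.} Border~\cite{Bor91} characterized symmetric single-unit reduced forms. The asymmetric case is treated in~\cite{Bor07,Mie11,CKM13}. Besides~\cite{CDW17}, the closest work is that of Andreyanov, Krasikov and Suzdaltsev~\cite{AKS26}. For one unit and continuous types, they describe in closed form a monotone \emph{principal curve} along which it suffices to check Border's constraints. For several units, a one-dimensional test is known in the symmetric case~\cite{KMS21}. We know of none for asymmetric bidders and general $k$.

On the algorithmic side, Alaei et al.~\cite{AFHHM12} test $k$-unit reduced forms by minimizing the submodular function $-h$. The fastest general algorithms for that task use about $N^2$ evaluations of the function and about $N^3$ further operations, both in the weakly polynomial~\cite{LSW15} and in the strongly polynomial~\cite{EN26} regime. For richer allocation constraints, Gopalan, Nisan and Roughgarden~\cite{GNR15} give complexity barriers to any tractable analogue of Border's theorem.

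\paragraph{Techniques.} Theorem~\ref{thm:chain} rests on the classical fact that the Hessian of an elementary symmetric polynomial has only one positive eigenvalue~\cite{ML57}; see~\cite{BH20} for the general theory. We turn this local fact into a global one by a planar argument in the spirit of Gale and Nikaido~\cite{GN65}. The algorithm adapts the shading idea of~\cite{CDW17}. It also uses monotone best-response iteration~\cite{Top79}, the box-constrained Newton method developed for matrix scaling~\cite{CMTV17,ALOW17}, and a covariance bound conjectured by Anari, Haqi and Ma~\cite{AHM26} and proved by Cesari and Colomboni~\cite{CC26}.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:chain} proves Theorem~\ref{thm:chain} and Proposition~\ref{prop:local}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, with three subroutines deferred to Appendix~\ref{app}. Section~\ref{sec:multi} treats multiple items.

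\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $1\le k\le n-1$. For $p\in[0,1]^n$, let $X_1,\dots,X_n$ be independent Bernoulli variables with means $p_1,\dots,p_n$. Write $X$ for their sum, and $X_{-i}$, $X_{-ij}$ for the sums that omit the indicated terms. Put $q_i=1-p_i$ and
\[
m_i(p)=\Pr[X_{-i}\le k-1],\qquad H_{ij}(p)=\Pr[X_{-ij}=k-1]\quad(i\ne j),\qquad H_{ii}(p)=0 .
\]
Then $\partial_i\,\E[\min\{k,X\}]=m_i$ and $\partial_jm_i=-H_{ij}$. In particular, $m_i$ is non-increasing in $p$ and does not depend on $p_i$. A set $S$ defines the vector $p_i=\Pr[t_i\in S]$, and $m_i(S)=m_i(p)$. For $\tau\in\cT_i\setminus S$,
\begin{equation}\label{eq:marginal}
h(S\cup\{\tau\})-h(S)=f(\tau)\big(\pi(\tau)-m_i(S)\big).
\end{equation}
Vectors are compared coordinatewise. For $p\in(0,1)^n$ we also use the coordinates $r_i=p_i/q_i$ and $y_i=\ln r_i=\logit p_i$. With $e_l$ denoting the $l$-th elementary symmetric polynomial, $\Pr[X=l]=e_l(r)\prod_iq_i$.

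\paragraph{Cited Results.} Besides~\eqref{eq:border}, we use four facts.
\begin{itemize}
\item[(F1)] (Newton's inequalities.) The probability mass function of a sum of independent Bernoulli variables is log-concave and has no internal zeros. In particular it is unimodal.
\item[(F2)] (\cite{ML57}.) For $1\le l\le n$, the function $e_l^{1/l}$ is concave on the positive orthant.
\item[(F3)] (\cite[Theorem~1.1]{CC26}.) Let $p\in(0,1)^n$, let $\Sigma$ be the covariance matrix of $(X_1,\dots,X_n)$ conditioned on $X=k$, and let $v_i=\Sigma_{ii}$. Then $\Sigma\succeq\operatorname{diag}(v)-vv^\top/\sum_iv_i$. Equivalently, $d^\top\Sigma d\ge\min_{z\in\mathbb R}\sum_iv_i(d_i-z)^2$ for all $d\in\mathbb R^n$.
\item[(F4)] (\cite{CK91}.) Two polynomials of degree at most $s$ can be multiplied in $s\cdot\poly(\log s)$ arithmetic operations.
\end{itemize}

\paragraph{Model of Computation.} An operation is an exact addition, subtraction, multiplication, division, comparison, exponential or logarithm. The last two only steer the search; the violations of the candidate sets are computed with rational operations.

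\section{Critical Sets}\label{sec:chain}

The following lemma drives both theorems.

\begin{lemma}\label{lem:key}
Let $p,p'\in[0,1]^n$ satisfy $(p'_i-p_i)\big(m_i(p')-m_i(p)\big)<0$ for every $i$ with $p_i\ne p'_i$. Then $p\le p'$ or $p'\le p$.
\end{lemma}

\begin{proof}
The inequalities are strict. After a slight contraction of the cube towards its center, we may therefore assume that $p,p'\in(0,1)^n$.

In the open cube, $H_{ij}=e_{k-1}(r_{-ij})\prod_{l\ne i,j}q_l>0$ for $i\neq j$, so $H$ is congruent to $\nabla^2e_{k+1}(r)$. By (F2), the latter matrix is negative semidefinite on the hyperplane orthogonal to $\nabla e_{k+1}(r)$. Hence $H$ is not positive definite on any plane.

Suppose that $p$ and $p'$ are incomparable. Let $d^+$ and $d^-$ be the positive and negative parts of $p'-p$. They are non-zero and non-negative, and their supports are disjoint. For $(s,t)\in[0,1]^2$ put
\[
z(s,t)=\min\{p,p'\}+sd^++td^-,\qquad u=d^+\cdot m(z),\qquad w=d^-\cdot m(z).
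\]
Since $p=z(0,1)$ and $p'=z(1,0)$, the hypothesis gives
\begin{equation}\label{eq:uw}
u(1,0)<u(0,1),\qquad w(1,0)>w(0,1).
\end{equation}
Let $H_{++}$, $H_{+-}$, $H_{--}$ be the values of the bilinear form $H(z)$ on the corresponding pairs of $d^+,d^-$. Then $H_{++},H_{--}\ge0$ and $H_{+-}>0$. As $H$ is not positive definite on the span of $d^+$ and $d^-$, we have $H_{++}H_{--}\le H_{+-}^2$. Moreover,
\[
\partial_su=-H_{++},\qquad \partial_tu=\partial_sw=-H_{+-},\qquad \partial_tw=-H_{--}.
\]

Follow the solution of $dt/ds=-H_{++}/H_{+-}\le 0$ that starts at $(0,1)$. Along it $u$ is constant, while
\[
\frac{dw}{ds}=\frac{H_{++}H_{--}-H_{+-}^2}{H_{+-}}\le0 .
\]
The solution stays in the square until it reaches a point $(1,t_0)$ or a point $(s_0,0)$. In the first case $u(1,0)\ge u(1,t_0)=u(0,1)$. In the second case $w(1,0)\le w(s_0,0)\le w(0,1)$. Both contradict~\eqref{eq:uw}.
\end{proof}

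\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $S$ be an inclusion-minimal maximizer of $h$. Removing a type from $S$ strictly decreases $h$, and adding one does not increase it. By~\eqref{eq:marginal}, and because $m_i$ does not depend on bidder $i$'s part of the set, $S$ is critical. Together with~\eqref{eq:border}, this proves the last assertion.

The vector $p$ of a critical set satisfies
\begin{equation}\label{eq:fixed}
p_i=\Pr[\pi(t_i)>m_i(p)]\qquad\text{for all } i .
\end{equation}
If $p$ and $p'$ both solve~\eqref{eq:fixed}, then $p'_i>p_i$ forces $m_i(p')<m_i(p)$, and symmetrically. By Lemma~\ref{lem:key} the two vectors are comparable, say $p\le p'$. Then $m(p')\le m(p)$, so the critical set of $p$ is contained in that of $p'$.
\end{proof}

The same proof works for continuous type spaces, where~\eqref{eq:border} remains valid~\cite{CKM13}. Let $\Phi_i(u)$ be the integral of $\pi$ over bidder $i$'s top $u$-quantile. Among the maximizers of $\sum_i\Phi_i(p_i)-\E[\min\{k,X\}]$, take one with $\sum_ip_i$ least. Each $p_i$ is then the least maximizer of $\Phi_i(u)-m_i(p)u$, so $p$ solves~\eqref{eq:fixed}. The solutions of~\eqref{eq:fixed} are totally ordered as before. Thus feasibility is decided along a single monotone curve, for every $k$.

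\subsection{Examples}

The three examples below prove Proposition~\ref{prop:local}.

\paragraph{Example One: A Single Unit.} Let $k=1$, and let $S$ be critical with vector $p$. Here $q_im_i=\prod_jq_j$. If $\tau\in S\cap\cT_i$, then $\pi(\tau)>m_i$ and $\Pr[\pi(t_i)\le\pi(\tau)]>q_i$. If $\tau\in\cT_i\setminus S$, both inequalities hold with $\le$ instead. So $S$ consists of the types whose score $\pi(\tau)\Pr[\pi(t_i)\le\pi(\tau)]$ exceeds $\prod_jq_j$. This is the shading of~\cite{CDW17}.

\paragraph{Example Two: All but One Bidder Can Be Served.} Let $k=n-1$, and let $S$ be critical with $h(S)>0$. Every $p_j$ is positive, since otherwise $X\le k$ and $h(S)\le0$. Here $p_i(1-m_i)=\prod_jp_j$. As in Example One, $S$ consists of the types with $(1-\pi(\tau))\Pr[\pi(t_i)\ge\pi(\tau)]<\prod_jp_j$. The negative of the left side is therefore a valid local score.

\paragraph{Example Three: Local Scores Fail in Between.} Let $n=4$ and $k=2$, and let $\epsilon>0$ be small. The table describes two instances. Each entry is the pair $(f,\pi)$ of one type, and a bidder's remaining probability goes to a type with $\pi=0$.
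\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cc}
 & \text{bidder 1} & \text{bidder 3} & \text{bidder 4} & \sigma_1\ (\text{bidder 1}) & \sigma_2\ (\text{bidder 2})\\ \hline
\mathrm{I} & (\frac12,\frac{11}{12}) & (\frac12,\frac{11}{12}) & (\frac12,\frac{11}{12}) & (\epsilon,\,0.76) & (\epsilon,\,0.41)\\
\mathrm{II} & (\frac12,\frac{11}{12}) & (1,\frac{137}{144}) & (\frac15,\frac{137}{144}) & (\epsilon,\,0.76) & (\epsilon,\,0.41)
\end{array}
\]
Let $S_0$ be the set of the first three listed types. In both instances $h(S_0)=p_1p_3p_4-\sum_{\tau\in S_0}f(\tau)(1-\pi(\tau))=0$, and every non-empty proper subset of $S_0$ has negative violation. The pair $(m_1(S_0),m_2(S_0))$ equals $(0.75,\,0.5)$ in~I and $(0.8,\,0.4)$ in~II. By~\eqref{eq:marginal}, adding $\sigma_1$, or $\sigma_2$, or both to $S_0$ gives the violations
\[
\mathrm{I}:\ \ 0.01\epsilon,\ \ -0.09\epsilon,\ \ -0.08\epsilon+O(\epsilon^2);\qquad
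\mathrm{II}:\ \ -0.04\epsilon,\ \ 0.01\epsilon,\ \ -0.03\epsilon+O(\epsilon^2).
\]
Subsets of $\{\sigma_1,\sigma_2\}$ are not violated, and deleting types with $\pi=0$ never decreases $h$. So for small $\epsilon$ both instances are infeasible. In~I every violated set contains $\sigma_1$ but not $\sigma_2$, and in~II the reverse holds. Bidders 1 and 2 are the same in both instances, so no local score is valid for both.

For general $2\le k\le n-2$, add $k-2$ bidders with $\pi\equiv1$ and $n-k-2$ bidders with $\pi\equiv0$. A violated set stays violated when we insert the former and delete the latter. Its violation then equals that of its restriction to the four original bidders with two units, so the same conclusion follows.

\section{Finding a Most Violated Constraint}\label{sec:alg}

The algorithm has three components.
\begin{enumerate}
\item In Section~\ref{sec:boxes} we restrict attention to sets that are critical with some margin. By Lemma~\ref{lem:key}, such a set cannot cross an approximately critical set. The latter therefore splits the search into two parts that share no types.
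\item In Section~\ref{sec:shading} we define a non-local shading. It attaches a real \emph{level} to each critical set and lets us split at any level. Section~\ref{sec:split} bisects on the level, so that each type takes part in only logarithmically many subproblems.
\item In Section~\ref{sec:exact} we remove the margin. At most two types are nearly indifferent at a maximizer of $h$, so one of $O(\log N)$ perturbations of $\pi$ gives the maximizer a margin.
\end{enumerate}
The first two components prove the following statement. We write $\tO(s)$ for $s\cdot\poly(\log(N/\gamma))$.

\begin{proposition}\label{prop:margin}
Let $\pi:\cT\to[-1,2]$ and $0<\gamma<1$. Say that $S$ \emph{has margin} $2\gamma$ if, for every $i$, we have $\pi(\tau)\ge m_i(S)+2\gamma$ on $\cT_i\cap S$ and $\pi(\tau)\le m_i(S)-2\gamma$ on $\cT_i\setminus S$. In $\tO(N)$ operations one can compute an ordering of $\cT$ in which every set with margin $2\gamma$ is a prefix.
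\end{proposition}

\subsection{Boxes and Robust Points}\label{sec:boxes}

Fix the parameters
\[
\delta=\frac{\gamma}{2n},\qquad R=\ln\frac1\delta,\qquad \zeta=\frac\gamma8,\qquad \mu=\frac{\zeta}{2R}.
\]
Lay out bidder $i$'s types from left to right, in non-increasing order of $\pi$, as consecutive subintervals of $[\delta,1-\delta]$ of lengths $(1-2\delta)f(\tau)$. A \emph{grid point} is a vector each of whose coordinates is an endpoint of one of that bidder's intervals. It represents the set of types lying to its left. From now on all points lie in $[\delta,1-\delta]^n$, so $|y_i|\le R$.

A \emph{box} is a set $[L,U]=\prod_i[L_i,U_i]$, where $L\le U$ are grid points. Its \emph{size} is the number of types inside it, and bidder $i$ is \emph{active} if $L_i<U_i$. Given a box and $u\in[L_i,U_i]$, let $P_i(u)$ be the closed interval whose lower end is the $\pi$-value immediately to the right of $u$, and whose upper end is the $\pi$-value immediately to the left. The lower end is $-\infty$ if $u=U_i$, and the upper end is $+\infty$ if $u=L_i$. The correspondence $P_i$ has a closed graph. It is non-increasing, in that $\max P_i(u')\le\min P_i(u)$ whenever $u<u'$.

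\begin{definition}
A point $p$ of a box is \emph{$\epsilon$-stationary} if $m_i(p)$ is within $\epsilon$ of $P_i(p_i)$ for all $i$. A grid point $Z$ of the box is \emph{robust} if $[m_i(Z)-\gamma,\,m_i(Z)+\gamma]\subseteq P_i(Z_i)$ for all $i$.
\end{definition}

A set with margin $2\gamma$ and vector $p$ is represented by the grid point $Z_i=\delta+(1-2\delta)p_i$. Since $|m_i(Z)-m_i(p)|\le n\delta<\gamma$, this point is robust in the full box $[\delta,1-\delta]^n$. A robust point stays robust in every smaller box that contains it.

\begin{lemma}\label{lem:comparable}
If $Z$ is robust and $Y$ is $\epsilon$-stationary in the same box, with $\epsilon<\gamma$, then $Y\le Z$ or $Z\le Y$.
\end{lemma}

\begin{proof}
If $Y_i>Z_i$, then $m_i(Y)-\epsilon\le\max P_i(Y_i)\le\min P_i(Z_i)\le m_i(Z)-\gamma$, so $m_i(Y)<m_i(Z)$. Likewise $Y_i<Z_i$ implies $m_i(Y)>m_i(Z)$. Now apply Lemma~\ref{lem:key}.
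\end{proof}

\subsection{The Shaded Reduced Form for Several Units}\label{sec:shading}

Define the \emph{level} $A(p)=\Pr[X\le k-1]$, which is positive and non-increasing in $p$. Also put
\[
\kappa_i(p)=\frac{m_i(p)}{A(p)},\qquad \rho(p)=\frac{\Pr[X=k]}{A(p)},\qquad \theta_i(p)=\Pr[X_i=1\mid X=k].
\]

\begin{definition}
For $\alpha\in(0,1]$, a point $x$ of a box is \emph{$\alpha$-balanced} if $\alpha\kappa_i(x)$ is within $\zeta$ of $P_i(x_i)$ for all $i$.
\end{definition}

Thus we shade bidder $i$'s interim probabilities by the factor $1/\kappa_i(x)$, and cut off every bidder at the same shaded value $\alpha$. For $k=1$ the factor is $1-x_i$, as in~\cite{CDW17}. In general it depends on all of $x$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\kappa_i=1+\rho\theta_i\le1/\delta$.
\item[(b)] $\rho$ is non-decreasing in $p$, and $0<\rho\le n/\delta$.
\item[(c)] $\logit\theta_i=y_i-\omega_i(y)$, where $|\omega_i|\le R+\ln n$ and $\min_jd_j\le\omega_i(y+d)-\omega_i(y)\le\max_jd_j$.
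\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $m_i=A+\Pr[X_i=1,\ X=k]$ and $A\ge q_im_i$.

(b) Let $g$ and $C$ be the mass function and the distribution function of $X_{-j}$. Then $\rho=(g_k+r_jg_{k-1})/(C_{k-1}+r_jC_{k-2})$. This is non-decreasing in $r_j$ because $g_kC_{k-2}\le g_{k-1}C_{k-1}$, which follows by summing $g_kg_l\le g_{k-1}g_{l+1}$ over $l\le k-2$ using (F1). Also $\rho\le e_k(r)/e_{k-1}(r)\le e_1(r)\le n/\delta$.

(c) Here $\exp(\omega_i)=e_k(r_{-i})/e_{k-1}(r_{-i})$. Its derivative in $r_j$ has the sign of $(e_{k-1}^2-e_ke_{k-2})(r_{-ij})$, which is non-negative by (F1). So the ratio is monotone. It is also homogeneous of degree one, and it equals $(n-k)/k$ at the all-ones vector. Both bounds follow.
\end{proof}

We next show that, after a small regularization, the exactly balanced points form a curve. For $c\in\mathbb R^n$ put $P^c_i(u)=P_i(u)+c_i-\mu\logit u$.

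\begin{lemma}\label{lem:curve}
Fix a box and a vector $c$.
\begin{enumerate}
\item[(a)] For $\alpha\in(0,1]$ and $\beta\ge0$, exactly one point $p(\alpha,\beta)$ of the box satisfies $\alpha+\beta\theta_i(p)\in P_i^c(p_i)$ for all $i$. Each of its coordinates $y_i$ is non-increasing and $(1/\mu)$-Lipschitz in $\beta$.
\item[(b)] For $\alpha\in(0,1]$, exactly one point $x^c(\alpha)$ of the box satisfies $\alpha\kappa_i(x)\in P^c_i(x_i)$ for all $i$, and it is continuous in $\alpha$. It equals $p(\alpha,\beta^*)$, where $\beta^*\in[0,n/\delta]$ is the unique root of $\chi(\beta)=\beta-\alpha\rho(p(\alpha,\beta))$. Moreover, $\chi(\beta')-\chi(\beta)\ge\beta'-\beta$ for $\beta'>\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $G(y)=\ln e_k(r)$ has gradient $\theta$, and its Hessian is the covariance matrix $\Sigma$ of (F3). In particular $G$ is convex. Let $\psi_i$ be a convex function of $y_i\in[\logit L_i,\logit U_i]$ with subdifferential $\alpha-P^c_i(p_i)$. The conditions in (a) are the optimality conditions for minimizing the $\mu$-strongly convex function
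\begin{equation}\label{eq:Gamma}
\Gamma(y)=\beta G(y)+\sum_i\psi_i(y_i),
\end{equation}
so they have exactly one solution.

Let $y$ and $y'=y+d$ be the solutions for $\beta<\beta'$. Suppose that the largest coordinate $d_i$ is positive. Then $\theta'_i\ge\theta_i$ by Lemma~\ref{lem:basic}(c), whereas monotonicity of $P_i$ gives $\beta'\theta'_i+\mu y'_i\le\beta\theta_i+\mu y_i$. This is impossible, so $d\le0$. If the smallest coordinate $d_i$ is negative, both inequalities are reversed, and they give $\mu|d_i|\le\beta'\theta'_i-\beta\theta_i\le\beta'-\beta$.

(b) By Lemma~\ref{lem:basic}(a), the solutions are exactly the points $p(\alpha,\beta)$ with $\chi(\beta)=0$. By part (a) and Lemma~\ref{lem:basic}(b), $\chi$ is continuous, it increases at rate at least one, and $\chi(0)<0\le\chi(n/\delta)$. So the root exists and is unique. Finally, the map $\alpha\mapsto x^c(\alpha)$ has a closed graph and takes values in a compact set, so it is continuous.
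\end{proof}

This curve need not be monotone. The next lemma shows that it still locates the robust points on one side of any given level.

\begin{lemma}\label{lem:direction}
Let $x$ be $\alpha$-balanced and let $Z$ be robust, in the same box.
\begin{enumerate}
\item[(a)] If $|\alpha-A(Z)|\le\gamma\delta/2$, then $x=Z$.
\item[(b)] If $A(x)\le\alpha$ and $A(Z)\le\alpha$, then $x\le Z$.
\item[(c)] If $A(x)\ge\alpha$ and $A(Z)\ge\alpha$, then $x\ge Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\mu\logit u|\le\zeta/2$, we can choose $c$ with $|c_i|\le3\zeta/2$ such that $x=x^c(\alpha)$. Each $P_i^c(u)$ is then a translate of $P_i(u)$ by at most $2\zeta=\gamma/4$. Write $x(a)$ for $x^c(a)$.

If $|a-A(Z)|\le\gamma\delta/2$, then $|a\kappa_i(Z)-m_i(Z)|\le\gamma/2$ by Lemma~\ref{lem:basic}(a). Hence $a\kappa_i(Z)\in P_i^c(Z_i)$ for all $i$, and $x(a)=Z$ by uniqueness. This proves (a), and also shows that $x(A(Z))=Z$.

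For (b), suppose that $x\not\le Z$. Let $a_0$ be the largest $a\in[A(Z),\alpha]$ with $x(a)\le Z$, so that $a_0<\alpha$. There are a bidder $j$ and a sequence $a\downarrow a_0$ along which $x_j(a)>Z_j$. Along this sequence,
\[
a\kappa_j(x(a))\le\min P_j(Z_j)+\gamma/4\le m_j(Z)-3\gamma/4 .
\]
In the limit, $a_0\kappa_j(x(a_0))<m_j(Z)\le m_j(x(a_0))$, which says that $a_0<A(x(a_0))$. On the other hand, $\alpha\ge A(x(\alpha))$. So some $a_1\in(a_0,\alpha]$ satisfies $a_1=A(x(a_1))$.

The point $Y=x(a_1)$ has $m_i(Y)\in P^c_i(Y_i)$ for all $i$, so it is $(\gamma/4)$-stationary. By Lemma~\ref{lem:comparable} it is comparable with $Z$, and by the choice of $a_0$ it does not satisfy $Y\le Z$. Hence $Y\ge Z$, and $a_1=A(Y)\le A(Z)\le a_0$. This is a contradiction.

Part (c) follows by reversing every inequality, with $a_0$ the smallest $a\in[\alpha,A(Z)]$ such that $x(a)\ge Z$.
\end{proof}

\subsection{Splitting a Box}\label{sec:split}

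The work done in a box must be charged to its size, even though all $n$ bidders affect the probabilities. For $I\subseteq[n]$, define the \emph{summary} of $I$ at $p$ to be the list
\[
\Pr\Big[\textstyle\sum_{j\notin I}X_j\le k-l\Big],\qquad l=0,1,\dots,|I|+1 .
\]
It does not depend on the coordinates in $I$. The summary of a box is the summary of its set of active bidders. The following three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:summary}
From the summary of $I$ and the coordinates $(p_i)_{i\in I}$, one can compute in $\tO(|I|)$ operations the summary of any given $J\subseteq I$. Within the same bound one can compute $A$, $\Pr[X=k]$ and $\rho$, together with $m_i$, $\theta_i$, $\kappa_i$, $\Pr[X_{-i}=k-1]$ and $\Pr[X_{-i}=k]$ for all $i\in I$.
\end{lemma}

\begin{lemma}\label{lem:solve}
Given a box of size $s\ge 1$, its summary, and $\alpha\in(0,1]$, one can compute an $\alpha$-balanced point in $\tO(s)$ operations.
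\end{lemma}

\begin{lemma}\label{lem:closure}
Given in addition an $\alpha$-balanced point $x$, one can compute in $\tO(s)$ operations a $\zeta$-stationary grid point $M$ of the box with the following property. If $A(x)\le\alpha$, then $x\le M\le Z$ for every robust $Z\ge x$, and $M\ge x$ even if there is no such $Z$. If $A(x)>\alpha$, the same holds with the order of points reversed.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
The recursive procedure below takes a box $[L,U]$ with its summary, and an interval $[\alpha_1,\alpha_2]$. We start it on the full box, whose summary is trivial, and on the interval $[0,1]$.
\begin{enumerate}
\item If $L=U$, return.
\item Put $\alpha=(\alpha_1+\alpha_2)/2$. Compute $x$ by Lemma~\ref{lem:solve} and $M$ by Lemma~\ref{lem:closure}. Record $M$.
\item If $\alpha_2-\alpha_1>\gamma\delta$, recurse on $[L,M]$ with the interval $[\alpha,\alpha_2]$, and on $[M,U]$ with the interval $[\alpha_1,\alpha]$. Their summaries come from Lemma~\ref{lem:summary}.
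\end{enumerate}
The depth is $O(\log(1/\gamma\delta))$, and the boxes at any one depth share no types. So the total cost is $\tO(N)$. The recorded points form a chain, and we output any ordering of $\cT$ in which they all represent prefixes.

It remains to show that every robust $Z$ is recorded. Suppose that $Z$ lies in the box of some call and that $A(Z)$ lies in its interval, as is true of the first call. If $L=U$, then $Z$ is the point recorded by the parent call. If $\alpha_2-\alpha_1\le\gamma\delta$, then $x=Z$ by Lemma~\ref{lem:direction}(a), and so $M=Z$ by Lemma~\ref{lem:closure}. Otherwise we show that $Z$ passes to a child.

Assume that $A(x)\le\alpha$. If $A(Z)\le\alpha$, then $Z\ge x$ by Lemma~\ref{lem:direction}(b), and so $Z\in[M,U]$. If $A(Z)>\alpha$, then $A(Z)>A(x)\ge A(M)$, which rules out $Z\ge M$. Lemma~\ref{lem:comparable} then gives $Z\in[L,M]$. In both cases $A(Z)$ lies in the interval of the same child. The case $A(x)>\alpha$ is symmetric, using Lemma~\ref{lem:direction}(c).
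\end{proof}

\subsection{Removing the Margin}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $\eta=2^{-2b}$ and $\gamma=\eta^2/(32n)$. Every $f(\tau)$ is at least $\eta$, and distinct numbers among $0$, $1$ and the $\pi(\tau)$ differ by at least $\eta$.

Start from any maximizer of $h$. For each bidder $i$ in turn, replace her part of the set by those of her types that have $\pi(\tau)>m_i$ or $\pi(\tau)=1$. By~\eqref{eq:marginal}, the result $S^*$ is again a maximizer. It contains all types with $\pi=1$ and none with $\pi=0$. It also never separates two types of one bidder that have equal $\pi$, so we merge all such types. Write $m_i=m_i(S^*)$. Optimality gives $\pi(\tau)\ge m_i$ on $\cT_i\cap S^*$ and $\pi(\tau)\le m_i$ on $\cT_i\setminus S^*$.

Call $\tau\in\cT_i$ \emph{marginal} if $0<\pi(\tau)<1$ and $|\pi(\tau)-m_i|\le4\gamma$. We claim that at most one marginal type lies inside $S^*$, and at most one lies outside. Suppose that $\tau\in\cT_i$ and $\tau'\in\cT_j$ are distinct, marginal, and on the same side. Then $i\ne j$, because $8\gamma<\eta$. Also $\eta/2\le m_i\le1-\eta/2$, and hence
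\[
\Pr[X_{-ij}\le k-1]\ge m_i\ge\eta/2,\qquad \Pr[X_{-ij}\ge k-1]\ge1-m_i\ge\eta/2 .
\]
By unimodality, one of these two tails has its largest term at $k-1$. So $H_{ij}\ge\eta/(2n)$. Moving both $\tau$ and $\tau'$ to the other side changes $h$ by at least
\[
f(\tau)f(\tau')H_{ij}-4\gamma\big(f(\tau)+f(\tau')\big)\ \ge\ f(\tau)f(\tau')\Big(\frac{\eta}{2n}-\frac{8\gamma}{\eta}\Big)\ >\ 0 .
\]
This contradicts optimality and proves the claim.

Number the types in binary. Each bit position defines two opposite sign patterns $\sigma:\cT\to\{\pm1\}$, for $O(\log N)$ patterns in all. One of them gives $+1$ to the marginal type inside $S^*$ and $-1$ to the marginal type outside, whichever of these exist. For a pattern $\sigma$, define
\[
\pi^\sigma(\tau)=
\begin{cases}
2&\text{if }\pi(\tau)=1,\\
-1&\text{if }\pi(\tau)=0,\\
\pi(\tau)+2\gamma\sigma(\tau)&\text{otherwise.}
\end{cases}
\]
For the right pattern, $S^*$ has margin $2\gamma$ with respect to $\pi^\sigma$. We run Proposition~\ref{prop:margin} on every $\pi^\sigma$. Then $S^*$ is a prefix of one of the resulting orderings, so we output the prefix with the largest true violation $h$.

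By~\eqref{eq:marginal}, evaluating $h$ on all prefixes of an ordering takes one value $m_i$ for each added type. We obtain these by halving. To process a block of $t$ consecutive types, given the summary of their owners, we process its two halves in turn. Before each half we compute the summary of that half's owners by Lemma~\ref{lem:summary}. This costs $\tO(N)$ per ordering. Since $\log(N/\gamma)=O(\log N+b)$, the stated bound follows.

If the output $S$ has $h(S)>0$, then constraint~\eqref{eq:border} at $S$ is the required hyperplane. Otherwise $\pi$ is feasible.
\end{proof}

\section{Multi-Item Mechanism Design}\label{sec:multi}

Let there be $\ell$ items, with $k_j\ge1$ copies of item $j$. A bidder may receive one copy of each item. An interim allocation rule is now a list $(\pi^1,\dots,\pi^\ell)$ of reduced forms on the same type spaces.

\begin{corollary}\label{cor:multi}
For $b$-bit inputs, the set of feasible interim allocation rules has an exact separation oracle that uses $\ell N\cdot\poly(\log N,b)$ operations.
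\end{corollary}

\begin{proof}
We use the observation of~\cite{CDW17} that feasibility can be tested item by item. A rule that induces the list also induces each $\pi^j$. Conversely, rules that induce the individual $\pi^j$ can be run side by side. So it suffices to check $0\le\pi^j\le1$ for all $j$, and to apply Theorem~\ref{thm:alg} to every item with $k_j<n$.
\end{proof}

When values are additive across items, incentive compatibility and individual rationality are linear in the interim allocations and prices. The corollary can therefore replace submodular minimization as the oracle in the linear program for the optimal auction~\cite{CDW17,AFHHM12}.

\section{Conclusions and Discussion}

For any number of units, a nested family of at most $N$ Border constraints decides feasibility, and a most violated constraint can be found exactly in nearly linear time. Of the single-unit picture, only the locality of the shading is lost, and Proposition~\ref{prop:local} shows that this loss is unavoidable.

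Two questions remain. First, our operation count grows polynomially with $b$, whereas the count $O(N\log N)$ for $k=1$ does not. We have not optimized the polynomial, and we do not know whether the dependence on $b$ can be removed for $2\le k\le n-2$. Second, we only test feasibility. An ex-post rule for a feasible reduced form can be found in polynomial time~\cite{AFHHM12}, and we do not know whether nearly linear time suffices.

\appendix
\section{Omitted Proofs}\label{app}

We begin with the evaluation of probabilities from a summary.

\begin{proof}[Proof of Lemma~\ref{lem:summary}]
Let $(c_l)$ be the summary of $I$. Compute the coefficients $g_a$ of $\prod_{i\in I\setminus J}(q_i+p_iz)$ by a balanced product tree and (F4). The summary of $J$ is $c'_l=\sum_ag_ac_{l+a}$ for $0\le l\le|J|+1$. All indices satisfy $l+a\le|I|+1$, so this is one more polynomial multiplication.

Halving $I$ recursively gives the summaries of all singletons in $\tO(|I|)$ operations. The summary of $\{i\}$ lists the distribution function of $X_{-i}$ at $k$, $k-1$ and $k-2$. From these three numbers and $p_i$, each stated quantity takes $O(1)$ operations.
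\end{proof}

The next proof computes a balanced point by bisection on $\beta$, with a Newton method inside.

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Take $c=0$ in Lemma~\ref{lem:curve}, and let $I$ be the set of active bidders. In this proof, ``polynomial'' means polynomial in $N/\gamma$. The functions $\rho$ and $\kappa_i$ are at most $n/\delta$. Each is a ratio of two polynomials in $r$ of degree at most $n$ with non-negative coefficients, so its logarithm is $2n$-Lipschitz in $y$ for the maximum norm. Hence $\rho$ and $\kappa_i$ have polynomial Lipschitz constants in $y$, and therefore also in $p$.

\medskip\noindent\emph{Step 1: minimizing $\Gamma$ for fixed $\beta\in[0,n/\delta]$.} By Lemma~\ref{lem:summary}, we can evaluate the function $\Gamma$ of~\eqref{eq:Gamma} in $\tO(s)$ operations, up to a fixed additive constant, because $G=\ln\Pr[X=k]-\sum_i\ln q_i$. At the current point $y$, let
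\[
v_i=\theta_i(1-\theta_i),\qquad Q(d)=\min_{z\in\mathbb R}\sum_iv_i(d_i-z)^2 .
\]
The Hessian $\Sigma$ of $G$ has diagonal $v$ and zero row sums. Its off-diagonal entries are non-positive by Lemma~\ref{lem:basic}(c). Thus $d^\top\Sigma d=\sum_{i<j}|\Sigma_{ij}|(d_i-d_j)^2\le2Q(d)$. By (F3), also $d^\top\Sigma d\ge Q(d)$.

A step of maximum norm at most one changes each $\logit\theta_i$ by at most $2$, again by Lemma~\ref{lem:basic}(c). It therefore changes each $v_i$ by a factor of at most $\exp(2)<7.5$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\tfrac1{15}Q(d)\le G(y+d)-G(y)-\theta\cdot d\le8Q(d)\qquad\text{whenever }\|d\|_\infty\le1 .
\end{equation}

Our steps are supported on $I$, so the inactive bidders enter $Q$ only through the term $V_0z^2$, where $V_0=\sum_{i\notin I}v_i$. By Lemma~\ref{lem:basic}(c), $V_0$ is either zero or in $[\delta^2/(4n),n]$. We try zero and all powers of two in $[\delta^2/(4n),2n]$ as a guess $V$ for it. Some guess satisfies $V_0\le V\le2V_0$. Let $Q_V$ denote $Q$ with $V$ in place of $V_0$. For each guess we minimize
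\[
F(d)=\Lambda(d)+8\beta Q_V(d),\qquad \Lambda(d)=\beta\,\theta\cdot d+\sum_{i\in I}\big(\psi_i(y_i+d_i)-\psi_i(y_i)\big),
\]
over the steps with $\|d\|_\infty\le1$ that stay in the box. We then take the step that yields the smallest value of $\Gamma$.

To minimize $F$, fix the auxiliary variable $z\in[-1,1]$ in $Q_V$. The problem separates into one-dimensional convex piecewise quadratic problems, with $O(s)$ pieces in total, which we solve by a scan. The optimal value is convex in $z$ and has a polynomial Lipschitz constant. So ternary search minimizes $F$ to within $\epsilon$ in $\tO(s\log(1/\epsilon))$ operations.

Let $y^*$ minimize $\Gamma$, let $\Delta=\Gamma(y)-\Gamma(y^*)$, and put $\bar d=(y^*-y)/(2R)$, so that $\|\bar d\|_\infty\le1$. Convexity and~\eqref{eq:taylor} give
\[
\Lambda(\bar d)+\tfrac{\beta}{15}Q(\bar d)\le\Gamma(y+\bar d)-\Gamma(y)\le-\Delta/(2R).
\]
For the right guess we have $Q\le Q_V\le2Q$. As $\Lambda$ is convex and $\Lambda(0)=0$, it follows that
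\[
F(\bar d/240)\le\tfrac1{240}\Big(\Lambda(\bar d)+\tfrac{\beta}{15}Q(\bar d)\Big)\le-\frac{\Delta}{480R}.
\]
For that guess,~\eqref{eq:taylor} also gives $\Gamma(y+d)-\Gamma(y)\le F(d)$. So one iteration replaces $\Delta$ by at most $(1-\frac1{480R})\Delta+\epsilon$. The initial gap is polynomial, and $\|y-y^*\|_2^2\le2\Delta/\mu$ by strong convexity. Hence we can compute $p(\alpha,\beta)$ to any inverse polynomial accuracy in $\tO(s)$ operations.

\medskip\noindent\emph{Step 2: finding $\beta^*$.} By Step 1 we can evaluate $\chi(\beta)$ to within any inverse polynomial $\epsilon$. We bisect on $[0,n/\delta]$, stopping when the interval is shorter than $\epsilon$ or the computed value of $|\chi|$ is at most $\epsilon$. Until then every computed sign is correct. At the end $|\beta-\beta^*|\le2\epsilon$, because $\chi$ increases at rate at least one. By Lemma~\ref{lem:curve}(a), we thus obtain a point $p$ of the box within any desired inverse polynomial distance of $p^*=x^0(\alpha)$.

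\medskip\noindent\emph{Step 3: rounding.} The correspondences $P_i$ jump, so closeness to $p^*$ is not yet enough. Put $w_i=\alpha\kappa_i(p)+\mu\logit p_i$, and define $w_i^*\in P_i(p_i^*)$ from $p^*$ in the same way. For each active $i$, find by a scan the unique $x_i\in[L_i,U_i]$ with $w_i+x_i-p_i\in P_i(x_i)$. For inactive $i$ we have $x_i=p_i$ and $P_i(x_i)=\mathbb R$. The correspondence $P_i(u)-u$ decreases at rate at least one, so
\[
|x_i-p_i^*|\le|w_i-w_i^*|+|p_i-p_i^*| .
\]
The distance from $\alpha\kappa_i(x)$ to $P_i(x_i)$ is at most $|\kappa_i(x)-\kappa_i(p)|+\zeta/2+|x_i-p_i|$. This is at most $\zeta$ once $\|p-p^*\|_\infty$ is below a suitable inverse polynomial.
\end{proof}

The last proof runs a monotone best-response process, arranged so that each type is examined only a few times.

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
We treat the case $A(x)\le\alpha$.

\medskip\noindent\emph{The process.} Round $x$ up to a grid point $p$. If $p_i<U_i$ and $\tau$ is the type immediately to the right of $p_i$, call $m_i(p)-\pi(\tau)$ the \emph{slack} of bidder $i$. A bidder whose slack is at most $\zeta$ may \emph{move} to the right end of $\tau$. We make such moves until all slacks are positive, and output the final point as $M$.

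Throughout, $m_i(p)\le\max P_i(p_i)+\zeta$ for all $i$. This holds at $x$, because $m_i(x)=A(x)\kappa_i(x)\le\alpha\kappa_i(x)$. Rounding up leaves $\max P_i$ unchanged and does not increase $m$, and every move preserves the inequality as well. At the end we also have $m_i(M)\ge\min P_i(M_i)$, so $M$ is $\zeta$-stationary.

If $Z\ge x$ is robust, then $p\le Z$ after the rounding. As long as $p\le Z$, a bidder with $p_i=Z_i$ has $m_i(p)\ge m_i(Z)$. Her slack is then at least $\gamma$, so she does not move. Hence $M\le Z$.

\medskip\noindent\emph{Clocks.} When bidder $j$ moves a distance $\Delta$, the slack of each $i\ne j$ falls by exactly $\Delta H_{ij}$. Let $g$ be the mass function of $X_{-ij}$. Then $H_{ij}=g_{k-1}$, and
\[
\frac{\Pr[X_{-j}=k-1]}{q_i}=g_{k-1}+r_ig_{k-2},\qquad \frac{\Pr[X_{-j}=k]}{p_i}=g_{k-1}+\frac{g_k}{r_i}.
\]
Since $g_{k-2}g_k\le g_{k-1}^2$, the smaller of these two numbers lies in $[H_{ij},2H_{ij}]$.

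Group the bidders into $K=O(R)$ \emph{classes} according to $\lfloor y_i\rfloor$. For the class with value $a$, define $\hat p$ by $\logit\hat p=a$, and put $\hat q=1-\hat p$. These are within a factor $\exp(1)$ of $p_i$ and $q_i$ for every member $i$. Each class has a \emph{clock}, which the move of $j$ advances by
\[
3\Delta\cdot\min\left\{\frac{\Pr[X_{-j}=k-1]}{\hat q},\ \frac{\Pr[X_{-j}=k]}{\hat p}\right\}.
\]
For every member $i\ne j$ of the class, this advance lies between $\Delta H_{ij}$ and $17\Delta H_{ij}$.

Each bidder with $p_i<U_i$ holds an \emph{alarm}, which is \emph{due} once her class's clock has reached it. Initially all alarms are due. Each class keeps its members in a queue sorted by alarm, stored as a balanced search tree. One \emph{step} takes a bidder who heads a queue and whose alarm is due, and computes her slack.
\begin{itemize}
\item If the slack is at most $\zeta$, she moves and all clocks advance. Unless she has reached $U_i$, she then gets an immediately due alarm in her new class.
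\item Otherwise her alarm is set to the current value of her clock plus her slack.
\end{itemize}
When no alarm is due, all slacks are positive, since no slack falls faster than the corresponding clock advances. When an alarm of the second kind comes due, the slack has fallen by at least $1/17$ of its previous value. Slacks are at most $2$, so each type causes $O(\log(1/\zeta))$ steps. The process therefore ends within $t_0=O(s\log(1/\zeta))$ steps, where we take $t_0\ge s$ to be a power of two.

\medskip\noindent\emph{Evaluating the steps.} A step for bidder $j$ costs $\tO(1)$ once the summary of $\{j\}$ is known. We supply these summaries by a recursion on time. A call performs the next $t$ steps. It is given the summary of a set $J$ that contains the first $t$ bidders of every queue. The first call has $t=t_0$, and $J$ is the set of active bidders.

If $t=1$, the call computes the summary of the chosen bidder and performs the step. Otherwise it does the following twice. It lets $J'$ consist of the bidders who are currently among the first $t/2$ of some queue, computes the summary of $J'$ from that of $J$, and recursively performs $t/2$ steps.

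A bidder outside $J$ starts with at least $t$ bidders ahead of her in her queue, and each step removes at most one of them. So she is not chosen during the call, and she is not among the first $t/2$ after $t/2$ steps. Consequently the summary of $J$ remains valid, and $J'\subseteq J$ both times. Since $|J|\le Kt$, Lemma~\ref{lem:summary} bounds the cost of each depth of the recursion by $\tO(Kt_0)$. The total cost is $\tO(s)$.

\medskip
If $A(x)>\alpha$, we round down and move to the left instead. The slack is then $\pi(\tau)-m_i(p)$, where $\tau$ is the type immediately to the left of $p_i$, and the invariant is $m_i(p)\ge\min P_i(p_i)-\zeta$. A move of length $\Delta$ again lowers the other slacks by exactly $\Delta H_{ij}$, so the same argument applies.
\end{proof}

\end{document}
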